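\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Optimal stability for magnetic Schr\"odinger operators on a Riemann surface with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal modulus of continuity for recovering a connection $X$ and a potential $q$, up to gauge, from Cauchy data on a compact Riemann surface with boundary. If $(X,q)$ is bounded in $W^{s,p}\times W^{s-1,p}$, where $s>0$ and $2\le p<\infty$, then an error $\eps$ in the data leads to an error $O(|\log\eps|^{-s})$ in $L^p\times W^{-1,p}$. The coefficients may be complex matrices. We deduce estimates for the electric potential, the magnetic field and the holonomy, and show that all the exponents are sharp.
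\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a compact connected Riemann surface with smooth non-empty boundary. Given a 1-form $X$ and a potential $q$ with values in the complex $n\times n$ matrices, put $\nabla^X=\dd+\ii X$ and
\begin{equation}\label{L}
Lu=L_{X,q}u:=\dd^*\nabla^Xu-\ii\langle X,\nabla^Xu\rangle+qu .
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the complex bilinear extension of the metric, with matrices multiplied in the order written. For Hermitian $X$ we have $L=(\nabla^X)^*\nabla^X+q$, and if also $n=1$ this is the \emph{magnetic Schr\"odinger operator} with magnetic field $\dd X$. Complex vector bundles over $M$ are trivial, so \eqref{L} covers connections on all of them.

The boundary measurements are the elements of the \emph{Cauchy data space}
\[
\cC_L:=\{(u,\nabla^X_\nu u)|_{\del M}:\ u\in H^1(M;\C^n),\ Lu=0\}\subset H^{1/2}(\del M)\oplus H^{-1/2}(\del M),
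\]
where $\nu$ is the outer unit normal. For two operators $L_j=L_{X_j,q_j}$ we compare the spaces $\cC_j=\cC_{L_j}$ by
\begin{equation}\label{dist}
d(\cC_1,\cC_2):=\max_{\{i,j\}=\{1,2\}}\ \sup_{0\ne c\in\cC_i}\ \inf_{c'\in\cC_j}\frac{\|c-c'\|}{\|c\|}.
\end{equation}
If $G:M\to GL_n(\C)$ equals $I$ on $\del M$, then the pair
\[
X^G:=G^{-1}XG-\ii G^{-1}\dd G,\qquad q^G:=G^{-1}qG
\]
has the same Cauchy data as $(X,q)$. Our main result estimates the coefficients modulo this gauge. The Sobolev spaces are specified in Section \ref{s:sob}.

\begin{thm}\label{main}
Let $s>0$ and $2\le p<\infty$, and suppose that
\begin{equation}\label{apriori}
\|X_j\|_{W^{s,p}(M)}\le K,\qquad \|q_j\|_{W^{s-1,p}(M)}\le K,\qquad j=1,2 .
\end{equation}
There are $C,\eps_0>0$, depending only on $(M,g),n,s,p,K$, with the following property. If $\eps:=d(\cC_1,\cC_2)\le\eps_0$, then there is $G:M\to GL_n(\C)$ with $G|_{\del M}=I$ and $\|G^{\pm1}\|_{W^{s+1,p}}\le C$ such that
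\begin{equation}\label{mainest}
\|X_1-X_2^G\|_{L^p(M)}+\|q_1-q_2^G\|_{W^{-1,p}(M)}\le\frac{C}{|\log\eps|^{s}} .
\end{equation}
The right side is read as $0$ when $\eps=0$. If $X_1$ and $X_2$ are Hermitian, then $G$ can be taken unitary.
\end{thm}

For scalar operators $q$ and $\dd X$ are gauge invariant, and we obtain the following.

\begin{cor}\label{cor}
If in Theorem \ref{main} we have $n=1$ and $0\le t<s-1$, then
\[
\|q_1-q_2\|_{W^{t,p}(M)}+\|\dd(X_1-X_2)\|_{W^{t,p}(M)}\le\frac{C_t}{|\log\eps|^{s-1-t}} .
\]
\end{cor}

For more regular coefficients, uniqueness is due to Guillarmou and Tzou \cite{GT} when $n=1$, and to Albin, Guillarmou, Tzou and Uhlmann \cite{AGTU} for systems. The closest earlier result is the stability theorem of Andersson and Tzou \cite{AT}. For $n=1$, real $X_j$, $s=2$ and $p>2$, it bounds $\|q_1-q_2\|_{L^2}+\|\dd(X_1-X_2)\|_{L^2}$ by $C(\log|\log\eps|)^{-\alpha}$ for some $\alpha>0$. Under the same hypotheses, Corollary \ref{cor} gives
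\[
\|q_1-q_2\|_{L^p}+\|\dd(X_1-X_2)\|_{L^p}\le C|\log\eps|^{-1}.
\]
The distance in \cite{AT} has only the Dirichlet part of $c$ in the denominator. It is at least as large as \eqref{dist}, so our estimates hold for it too.

These three papers pass to a first order system, simplify it with integrating factors, and use phases with critical points as in Bukhgeim \cite{Bu}. In \cite{AT} the integrating factors of the two operators are matched on $\del M$ up to a logarithmic error, and this error is fed into a second logarithmic estimate. We also use systems and integrating factors, but we never match the factors. The gauge is instead the quotient of two matrix solutions with nearly equal Cauchy data. At a cost of $O(\eps)$, this leaves a linear problem for a single 1-form $Y$.

We solve the linear problem with solutions that behave like $\e^{kz}$, where $z:M\to\C$ is a holomorphic immersion. Their products give the Fourier transform of $\e^{\kappa\bar z}Y$, up to an error that improves integrability uniformly in $\kappa\ge0$. The error operator need not be small. However, for some bounded $\kappa$ the weighted form concentrates on a set of small area, and then the error can be absorbed (Section \ref{s:linear}).

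Linear phases for first order systems were used by Brown and Uhlmann \cite{BU}. The principle that products of such solutions give the Fourier transform up to a compact error goes back to Sun and Uhlmann \cite{SU}. Feizmohammadi \cite{Fe} recently showed that large linear phases suffice for uniqueness of a planar $L^p$ potential, by a different argument based on the $\dbar$-equation in $k$ and unique continuation. Our Neumann series is summed in a Wiener algebra, as in the high frequency part of the operator-valued Wiener theorem of Beceanu and Goldberg \cite{BG}.

The magnetic field does not determine the connection when $M$ is not simply connected. For the remaining information, the holonomy, \cite{AT} also gives a $\log\log$ estimate. We prove:

\begin{thm}\label{hol}
If in Theorem \ref{main} we have $n=1$, real $X_j$ and $s>2/p$, then every piecewise smooth loop $\gamma$ in $M$, of length $|\gamma|$, satisfies
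\[
\inf_{m\in\Z}\Big|\int_\gamma(X_1-X_2)-2\pi m\Big|\le\frac{C|\gamma|}{|\log\eps|^{s-2/p}} .
\]
\end{thm}

A version for $n>1$ is given in Section \ref{s:hol}. None of these rates can be improved.

\begin{thm}\label{sharp}
Let $n=1$, and fix $(M,g),s,p,t$ and $K>0$. Each of Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{hol} becomes false if its right side is multiplied by a function of $\eps$ that tends to $0$ as $\eps\to0$. This is so for each term on the left separately, and even if $(X_2,q_2)=(0,0)$ and $X_1,q_1$ are real, smooth and supported in a fixed interior disc.
\end{thm}

For planar domains and $X=0$, logarithmic stability was proved by Novikov and Santacesaria \cite{NS}. See \cite{Sa1} for matrix potentials and \cite{Sa2} for smooth potentials of conductivity type. Bl{\aa}sten, Imanuvilov and Yamamoto \cite{BIY} obtain the $L^2$ rate $|\log\eps|^{-\sigma/2}$ for potentials in $H^\sigma$, $\sigma\in(0,1]\setminus\{1/2\}$, whose difference lies in $H^\sigma_0$. Corollary \ref{cor} gives $|\log\eps|^{-\sigma}$ for every $\sigma>0$, with no boundary condition. That a logarithm is unavoidable was first shown by Mandache \cite{Ma}. We do not treat partial data or the endpoint $p=\infty$.

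\section{Preliminaries on the surface}

We call a pair $(X,q)$ \emph{admissible} if it satisfies \eqref{apriori}. Constants $C$ depend only on $(M,g),n,s,p,K$ and on auxiliary objects fixed in terms of these. When a function is said to be bounded in some norm, or to lie in a compact set, this is meant uniformly over admissible pairs. A prime on an exponent denotes the conjugate exponent.

\subsection{Sobolev spaces and the direct problem}\label{s:sob}

Embed $M$ isometrically in a closed connected Riemann surface $\hat M$, and let $W^{t,p}(\hat M)$ be the Bessel potential spaces. For $t\ge0$, $W^{t,p}(M)$ is the space of restrictions. For $-1\le t<0$ it is the dual of $W^{-t,p'}(M)$, that is, the space of elements of $W^{t,p}(\hat M)$ supported in $M$. We extend admissible pairs to $\hat M$ with bounded norms.

Put $s_0=\min(s,1)$ and fix $r\in(p,\infty)$ with $2/p-2/r<s_0$. Then
\begin{equation}\label{compact}
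W^{s_0+j,p}\subset W^{j,r}\quad\text{compactly},\qquad j=-1,0,1 .
\end{equation}
Since $r>2$, the Sobolev and H\"older inequalities give
\begin{equation}\label{prod}
\begin{gathered}
L^r\cdot W^{1,t}\subset L^t,\qquad W^{1,r}\cdot W^{1,t}\subset W^{1,t}\qquad(1<t\le r),\\
H^1\cdot H^1\subset W^{1,r'},\qquad W^{1,p}\cdot W^{1,p'}\subset W^{1,r'} .
\end{gathered}
\end{equation}
By duality and interpolation, $W^{1,r}$ multiplies $W^{t,p}$ for $|t|\le1$, and $L^r\cdot W^{s_0,p}\subset W^{s_0-1,p}$. With $\Delta=\dd^*\dd$ it follows that
\begin{equation}\label{lower}
L-\Delta:W^{1,r}(\hat M)\to W^{s_0-1,p}(\hat M)\quad\text{is bounded.}
\end{equation}
We use two more standard facts \cite{RS}. For $t>2/p$, the space $W^{t,p}$ multiplies $W^{t_1,p}$ when $0\le t_1\le t$, and is preserved by composition with smooth maps. For $0<\delta<1/p$, extension by zero from $M$ is bounded on $W^{\delta,p}$.

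For a column vector $u$ and a row vector $v$ set
\[
b(u,v):=\int_M\big(\langle\dd v-\ii vX,\dd u+\ii Xu\rangle+vqu\big)\,\dd V_g ,
\]
the last term being a duality pairing. By \eqref{compact} and \eqref{prod}, $b$ is bounded on $H^1\times H^1$ and on $W^{1,r}\times W^{1,r'}$. The equation $Lu=0$ in $M$ means that $b(u,\cdot)$ vanishes on $H^1_0$. The Neumann data are then defined by $(\nabla_\nu^Xu,v)_{\del M}=b(u,v)$. The transpose $L^{\mathsf t}$ acts on row vectors, and $(L^{\mathsf t}v)^*=L_{X^*,q^*}v^*$, where the star on a matrix is the conjugate transpose.

The terms of $b(u,u^*)$ other than $\|\dd u\|_{L^2}^2$ are at most $C\|u\|_{H^1}\|u\|_{L^t}$, where $1/t=1/2-1/r$. As $H^1\subset L^t$ compactly, we get
\begin{equation}\label{garding}
\operatorname{Re}b(u,u^*)\ge\tfrac12\|u\|_{H^1}^2-C\|u\|_{L^{r'}}^2 .
\end{equation}

\begin{lem}\label{reg}
Let $s_0\le t\le s$. If $u\in H^1(M)$, $Lu=f$ in the interior of $M$ and $u=h$ on $\del M$, then
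\[
\|u\|_{W^{t+1,p}(M)}\le C\big(\|f\|_{W^{t-1,p}(M)}+\|h\|_{W^{s+1,p}(M)}+\|u\|_{H^1(M)}\big).
\]
If $Lu=0$ in a fixed neighbourhood $N$ of $M$, then $\|u\|_{W^{s+1,p}(M)}\le C\|u\|_{H^1(N)}$.
\end{lem}

\begin{proof}
We apply the regularity theory of the Dirichlet Laplacian repeatedly. Let $2<r_1<r$. By Sobolev embedding, $L-\Delta$ maps $H^1$ to $W^{-1,r_1}$ and $W^{1,r_1}$ to $W^{-1,r}$. So $u\in W^{1,r}$, and \eqref{lower} gives $u\in W^{s_0+1,p}$. If $s>1$, then $(L-\Delta)u=-2\ii\langle X,\dd u\rangle+cu$ with $c\in W^{s-1,p}$. This lies in $W^{\min(t_1,s-1),p}$ when $u\in W^{t_1+1,p}$ and $1\le t_1\le s$. Each further step thus gains one derivative until $W^{t+1,p}$ is reached. The interior estimate follows in the same way, using cutoff functions.
\end{proof}

\subsection{A phase function without critical points}

Let $N'$ be the open Riemann surface obtained by removing from $\hat M$ a point outside $M$. Fix a smooth domain $N$ with $M\subset N\Subset N'$. By the theorem of Gunning and Narasimhan \cite{GN}, every open Riemann surface carries a holomorphic function without critical points. Fix such a function $z:N'\to\C$.

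We write $\del=\del/\del z$ and $\dbar=\del/\del\bar z$, and let $\dd A$ be the area form of $|\dd z|^2$. Then $g=g_0|\dd z|^2$ with $g_0$ smooth and positive. On $\bar N$ the map $z$ has bounded multiplicity. Hence composition with $z$ and the direct image
\[
f_*(w):=\sum_{x\in N,\ z(x)=w}f(x)
\]
are bounded between $L^t(\C)$ and $L^t(N)$ for all $t\ge1$, and $\int_Nf\,\varphi(z)\,\dd A=\int_\C f_*\varphi$. The next lemma separates the sheets of $z$.

\begin{lem}\label{sheets}
There are finitely many holomorphic functions $a_l$ and smooth functions $\chi_l$ on $N'$ such that $\theta(x,y):=\sum_la_l(x)\chi_l(y)$ has the following property. For $x,y$ in a neighbourhood of $\bar N$ with $z(x)=z(y)$, it equals $1$ if $x=y$ and $0$ otherwise. In particular,
\begin{equation}\label{recover}
f(y)=\sum_l\chi_l(y)\,(a_lf)_*(z(y)),\qquad y\in N .
\end{equation}
\end{lem}

\begin{proof}
Let $N_1\subset N'$ be a compact neighbourhood of $\bar N$, and let $y_0\in N_1$. Let $x_1,\dots,x_m$ be the other points of $N_1$ over $z(y_0)$. For $y$ near $y_0$ there is a unique point $x_i(y)$ near $x_i$ over $z(y)$. By compactness, each point of $N_1$ over $z(y)$ is $y$ or one of these. Choose $h$ holomorphic on $N'$ with $y_0$ as its only zero, by the Weierstrass theorem \cite[\S26]{Fo}. For $y$ near $y_0$ the function
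\[
\prod_{i=1}^m\frac{h(x)-h(x_i(y))}{h(y)-h(x_i(y))}
\]
has the required property, and it is a polynomial in $h(x)$ with coefficients smooth in $y$. Patch these functions with a finite partition of unity in $y$.
\end{proof}

\subsection{Right inverses and integrating factors}

Define
\[
Tf(x):=\int_Nc(x,y)f(y)\,\dd A(y),\qquad c(x,y):=\frac{\theta(x,y)}{\pi(z(x)-z(y))},
\]
and let $\bar T$ be the operator with kernel $\bar c$. By Lemma \ref{sheets}, $c$ is smooth and holomorphic in $x$ off the diagonal. Near the diagonal it differs from the Cauchy kernel by such a function. Therefore $\dbar T=\del\bar T=I$, and $T,\bar T:L^t(N)\to W^{1,t}(N)$ are bounded for $1<t<\infty$.

\begin{lem}\label{frames}
Let the square matrix $A$ range over a compact subset of $L^r(N)$. Then $\dbar E=AE$ has an invertible solution with $E^{\pm1}$ bounded in $W^{1,r}(N)$. The same holds with $\del$ in place of $\dbar$.
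\end{lem}

\begin{proof}
Fix $A_0$ and extend it by zero to $N'$. On small coordinate discs, a Neumann series for the Cauchy transform gives invertible $W^{1,r}$ solutions $E_i$. The matrices $E_i^{-1}E_j$ form a holomorphic cocycle. Every holomorphic vector bundle on an open Riemann surface is trivial \cite[Theorem 30.4]{Fo}, so $E_i^{-1}E_j=h_ih_j^{-1}$ with $h_i$ holomorphic and invertible. The $E_ih_i$ patch to a global solution $E_0$.

For $A$ close to $A_0$ take $E=E_0E'$, where $E'=I+T(E_0^{-1}(A-A_0)E_0E')$ is solved by a Neumann series. A finite cover of the compact set gives the uniform bound. Complex conjugation gives the statement for $\del$.
\end{proof}

\section{Solutions of first order systems}

For $k,w\in\C$ put $e_k(w)=\e^{kw-\bar k\bar w}$, and write $e_k$ also for $e_k\circ z$. These are the characters of $\C$, and we use the Fourier transform $\hat f(k)=\int e_k(w)f(w)\,\dd w$, where $\dd w$ is Lebesgue measure. Fix a radial $\beta\in C_c^\infty(\{|k|<2\})$ equal to $1$ for $|k|\le1$. Let $\phi_\tau$ be the approximate identity with $\hat\phi_\tau=\beta(\cdot/\tau)$.

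Fix $\rho$ with $1/2+1/r<1/\rho<1$. This implies $\rho r'<2$. Then fix $\ell\in(p',r)$ so close to $p'$ that
\begin{equation}\label{ell}
\frac{r'}{p'}-\frac{r'}{\ell}<1-\frac1\rho,\qquad \frac1\ell-\frac1r>\frac1{p'}-\frac12 .
\end{equation}

\subsection{Dependence on the frequency}

Let $Q,Q'$ be matrices of compatible sizes ranging over compact subsets of $L^r(N)$. We study the system
\begin{equation}\label{dirac}
\dbar m=e_{-k}Qm',\qquad\del m'=e_kQ'm
\end{equation}
through the operators $S_kf:=T\big(e_{-k}Q\,\bar T(e_kQ'f)\big)$ on $W^{1,r}(N)$.

\begin{prop}\label{wiener}
We have $\|S_k\|\to0$ as $k\to\infty$. For each fixed holomorphic function $a$ on $N'$ there are matrix solutions $m_k$ and $m_k'=\bar T(e_kQ'm_k)$ of \eqref{dirac}, defined for all $k\in\C$ and zero for $|k|\le2$, such that
\[
m_k=aI+\hat J(k),\qquad J\ \text{bounded in}\ (L^1\cap L^\rho)(\C;W^{1,r}(N)).
\]
Moreover $(m_k,m_k')\to(aI,0)$ in $L^\infty(N)$ as $k\to\infty$. All limits are uniform in $Q,Q'$.
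\end{prop}

\begin{proof}
Suppose first that $Q,Q'\in C_c^\infty(N)$. Substitute $w=z(y')-z(y)$ in the integral over $y'$ that defines $\bar T$ at $y$. This gives $S_k=\hat S(k)$, where
\[
S(w)f=T\Big(-\frac{Q}{\pi\bar w}\sum_l\bar a_l\,(\bar\chi_lQ'f)_*(z+w)\Big).
\]
Since $W^{1,r}$ embeds in a H\"older space, $S(w)$ is norm continuous for $w\ne0$. It vanishes for $|w|>D:=\operatorname{diam}z(N)$. By Fubini's theorem,
\[
\int_\C\big(|w|\,\|S(w)\|\big)^r\dd w\le C\int_\C\int_N|Q|^r\,\big(|Q'|_*(z+w)\big)^r\,\dd A\,\dd w\le C\|Q\|_{L^r}^r\|Q'\|_{L^r}^r .
\]
H\"older's inequality and the choice of $\rho$ yield $\|S\|_{L^1\cap L^\rho}\le C\|Q\|_{L^r}\|Q'\|_{L^r}$. By density, the bilinear map $(Q,Q')\mapsto S$ and the identity $S_k=\hat S(k)$ extend to $L^r\times L^r$. So $S$ ranges over a compact subset of the Bochner space $L^1(\C;\mathcal L(W^{1,r}))$. The Riemann--Lebesgue lemma, which is uniform on compact sets, gives the first claim.

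By the same compactness there is a uniform $R\ge1$ such that $S^\sharp=S-\phi_R*S$ has $L^1$ norm at most $1/2$. By Young's inequality, the series of convolution powers $\Sigma=\sum_{j\ge1}(S^\sharp)^{*j}$ converges and is bounded in $L^1\cap L^\rho$. For $|k|\ge2R$ we have $\widehat{S^\sharp}(k)=S_k$, and so $(I-S_k)^{-1}=I+\hat\Sigma(k)$. Set
\[
m_k:=\big(1-\beta(k/2R)\big)(I+\hat\Sigma(k))(aI).
\]
This vanishes for $|k|\le2R$ and has the stated form, with $J=(\Sigma-\phi_{2R}-\phi_{2R}*\Sigma)(aI)$. It satisfies $m_k=(1-\beta(k/2R))aI+S_km_k$ for all $k$, which implies \eqref{dirac}.

Since $\|S_k\|\to0$, we have $m_k\to aI$. Also $e_kQ'\to0$ weakly in $L^r$, and $\bar T:L^r\to L^\infty$ is compact. Hence $\bar T(e_kQ')\to0$ in $L^\infty$, uniformly on compact sets of $Q'$, and $m'_k\to0$.
\end{proof}

\subsection{Estimates for the remainders}

A \emph{symbol} is a measurable function $\sigma(x,k)$ on $M\times\C$ for which $\|\sigma(\cdot,k)\|_{L^r}$ is locally bounded. For $\varphi(w)=\int e_k(w)\check\varphi(k)\,\dd k$ with $\check\varphi\in C_c^\infty(\C)$, put
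\[
\Op(\sigma)\varphi(x):=\int_\C\sigma(x,k)\,e_k(z(x))\,\check\varphi(k)\,\dd k .
\]
We call $\sigma$ \emph{smoothing} if $\|\Op(\sigma)\varphi\|_{L^\ell(M)}\le C\|\varphi\|_{L^{p'}(\C)}$. We call it a \emph{remainder} if $\sigma(x,k)=\int\cK(x,w)e_k(w)\,\dd w$ and there is $\mu\ge0$, bounded in $(L^1\cap L^\rho)(\C)$, such that
\begin{equation}\label{major}
\int|\cK(x,w)|f(w)\,\dd w\le\Big(\int f^{r'}\mu\,\dd w\Big)^{1/r'}\qquad\text{for all }x\in M,\ f\ge0 .
\end{equation}
For matrices and forms these notions apply to each component. Both classes are preserved by sums, and by multiplication with bounded functions of $x$.

\begin{lem}\label{symbols}
\begin{enumerate}
\item[(i)] Every remainder is smoothing.
\item[(ii)] A smoothing symbol stays smoothing when it is multiplied by a remainder or by $(1-\beta(k))\bar k/k$.
\item[(iii)] If $\sigma$ is a remainder, then so is $\overline{\sigma(x,\kappa-k)}$, with the same $\mu$ for all $\kappa$.
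\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\Op(\sigma)\varphi(x)=\int\cK(x,w)\varphi(z(x)+w)\,\dd w$, and so
\[
|\Op(\sigma)\varphi(x)|^{r'}\le\int|\varphi(z(x)+w)|^{r'}\mu(w)\,\dd w .
\]
Since $r'<p'<\ell$ and \eqref{ell} holds, convolution with $\mu$ maps $L^{p'/r'}$ to $L^{\ell/r'}$.

(ii) Let $\sigma$ be smoothing and let $\sigma'$ be a remainder with kernel $\cK$. Write $\varphi_w=\varphi(\cdot+w)$. Then $\Op(\sigma'\sigma)\varphi(x)=\int\cK(x,w)\Op(\sigma)\varphi_w(x)\,\dd w$. By \eqref{major} and Minkowski's inequality in $L^{\ell/r'}$,
\[
\|\Op(\sigma'\sigma)\varphi\|_{L^\ell}^{r'}\le\int\|\Op(\sigma)\varphi_w\|_{L^\ell}^{r'}\,\mu(w)\,\dd w\le C\|\varphi\|_{L^{p'}}^{r'} .
\]
The function $(1-\beta)\bar k/k$ is a Fourier multiplier on $L^{p'}$ by Mikhlin's theorem.

(iii) The new kernel is $\overline{\cK(x,w)}e_{-\kappa}(w)$, which has the same modulus.
\end{proof}

\begin{lem}\label{amplitudes}
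The functions $m_k-aI$ and $e_{-k}m_k'$ are remainders. If $\Gamma$ is bounded in $W^{1,r}(N)$, then $k^{-1}\dd(\Gamma m_k)$ and $k^{-1}e_{-k}\,\dd(\Gamma m'_k)$ are smoothing.
\end{lem}

\begin{proof}
The kernel of $m_k-aI$ is at most $C\|J(w)\|_{W^{1,r}}$. So \eqref{major} holds with $\mu=C\|J\|_{W^{1,r}}$, by H\"older's inequality.

Write $m_k=\int e_k(w)h_w\,\dd\fm(w)$, where $\fm=\delta_0+\|J(w)\|_{W^{1,r}}\dd w$ has bounded mass and $\|h_w\|_{W^{1,r}}\le C$. Then
\[
(e_{-k}m'_k)(x)=\int_\C\int_N\overline{c(x,y)}\,Q'(y)h_w(y)\,e_k\big(z(y)-z(x)+w\big)\,\dd A(y)\,\dd\fm(w).
\]
Let $\omega(w)=|w|^{-1}$ for $|w|\le D$ and $\omega=0$ elsewhere. By H\"older's inequality, first in $w'$ and then in $w$, the corresponding kernel satisfies
\begin{align*}
\int|\cK(x,w)|f(w)\,\dd w&\le C\iint\omega(w')\,|Q'|_*(z(x)+w')\,f(w'+w)\,\dd w'\,\dd\fm(w)\\
&\le C\|Q'\|_{L^r}\Big(\int f^{r'}\,(\omega^{r'}*\fm)\,\dd w\Big)^{1/r'} .
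\end{align*}
As $\rho r'<2$, the function $\omega^{r'}*\fm$ is bounded in $L^1\cap L^\rho$. This proves the first statement.

Both symbols in the second statement vanish for $|k|\le2$, so we may replace $k^{-1}$ by $(1-\beta)/k$. Define $\psi$ by $\check\psi=(1-\beta)k^{-1}\check\varphi$, and let $1/t=1/\ell-1/r$. Mikhlin's theorem, Sobolev embedding and \eqref{ell} give
\[
\|\psi\|_{L^t}\le C\|\psi\|_{W^{1,p'}}\le C\|\varphi\|_{L^{p'}} .
\]
The two operators send $\varphi$ to
\[
\int\psi(z+w)\,\dd(\Gamma h_w)\,\dd\fm(w)\quad\text{and}\quad\int\dd\Big(\Gamma\,\bar T\big(\psi(z+w)Q'h_w\big)\Big)\,\dd\fm(w).
\]
Both integrands have $L^\ell$ norm at most $C\|\psi\|_{L^t}$. This follows from H\"older's inequality, the bound $\bar T:L^\ell\to W^{1,\ell}$ and \eqref{prod}.
\end{proof}

\section{Reduction of $L$ to a system}

\subsection{Special solutions of $Lu=0$}

\begin{prop}\label{cgo}
Let $(X,q)$ be admissible.
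\begin{enumerate}
\item[(i)] There is a matrix $F$, with $F^{\pm1}$ bounded in $W^{1,r}(N)$, such that the following holds. For each fixed holomorphic $a$ on $N'$ there are $n\times n$ matrix solutions $u_k$ of $Lu_k=0$ in $N$, $k\in\C$, with $\|u_k\|_{W^{1,r}}\le C\e^{C|k|}$ and $u_k=0$ for $|k|\le2$. For every $\Gamma$ bounded in $W^{1,r}(N)$ they satisfy
\begin{align}
\e^{-kz}u_k&=aF+\text{a remainder},\label{u}\\
k^{-1}\e^{-kz}\,\dd(\Gamma u_k)&=a\Gamma F\,\dd z+\text{a smoothing symbol}.\label{du}
\end{align}
\item[(ii)] There is an invertible matrix solution of $LU=0$ in $N$, with $U^{\pm1}$ bounded in $W^{1,r}(N)$ and in $W^{s+1,p}(M)$.
\item[(iii)] For $f\in L^r(N)$ the equation $Lu=f$ has a solution with $\|u\|_{W^{1,r}(N)}\le C\|f\|_{L^r}$.
\end{enumerate}
\end{prop}

\begin{proof}
We first remove the rough term of order zero. On $\hat M$ write $L^{\mathsf t}=\Delta+\mathcal R$, acting on matrices row by row. As $\lambda\to\infty$, the resolvent $(\Delta+\lambda)^{-1}:W^{-1,r}\to W^{1,r}$ stays bounded and tends to zero strongly. By \eqref{compact} it tends to zero in norm from $W^{s_0-1,p}$ to $W^{1,r}$. In view of \eqref{lower}, for a fixed large $\lambda$ we can solve
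\[
H=I-(\Delta+\lambda)^{-1}\mathcal RH
\]
in $W^{1,r}(\hat M)$ with $\|H-I\|_{L^\infty}\le1/2$. Then $H^{\pm1}$ are bounded in $W^{s_0+1,p}$, and $L^{\mathsf t}H=\lambda(I-H)$.

Put $\nabla H=\dd H-\ii HX$ and $\tilde u=Hu$. The Leibniz rule gives, for $u\in W^{1,r}$,
\begin{align*}
HLu&=\dd^*\big(H\nabla^Xu-(\nabla H)u\big)+(L^{\mathsf t}H)u\\
&=\dd^*\big(\dd\tilde u-2(\nabla H)H^{-1}\tilde u\big)+\lambda(H^{-1}-I)\tilde u .
\end{align*}
Thus on $N$ the equation $Lu=f$ reads
\[
\del\dbar\tilde u=\del(B_1\tilde u)+\dbar(B_2\tilde u)+B_3\tilde u+\tilde f,\qquad\tilde f=-g_0Hf/4,
\]
and the $B_i$ lie in a compact subset of $L^r(N)$ by \eqref{compact}. It is solved by $\tilde u=y_1+y_2$ whenever
\begin{equation}\label{three}
\dbar y_1=B_1\tilde u+y_3,\qquad\del y_2=B_2\tilde u,\qquad\del y_3=B_3\tilde u+\tilde f .
\end{equation}

Let $f=0$ and let $y'$ be the column formed by $y_2$ and $y_3$. Then \eqref{three} has the form
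\[
\dbar y_1=A_{11}y_1+A_{12}y',\qquad\del y'=A_{21}y_1+A_{22}y' .
\]
Lemma \ref{frames} gives $E_1,E_2$ with $\dbar E_1=A_{11}E_1$ and $\del E_2=A_{22}E_2$. The substitution $y_1=\e^{kz}E_1m$, $y'=\e^{\bar k\bar z}E_2m'$ leads to \eqref{dirac}, with $Q=E_1^{-1}A_{12}E_2$ and $Q'=E_2^{-1}A_{21}E_1$. These lie in compact subsets of $L^r$, because $W^{1,r}\subset L^\infty$ compactly. Proposition \ref{wiener} now provides the solutions
\[
u_k=\e^{kz}Fm_k+\e^{\bar k\bar z}F'm_k',\qquad F=H^{-1}E_1,\quad F'=H^{-1}(I\ \ 0)E_2 .
\]
Lemma \ref{amplitudes} gives \eqref{u}. The left side of \eqref{du} equals
\[
\Gamma Fm_k\,\dd z+\frac{\bar k}{k}\,\Gamma F'e_{-k}m_k'\,\dd\bar z+\frac1k\,\dd(\Gamma Fm_k)+\frac1k\,e_{-k}\,\dd(\Gamma F'm_k'),
\]
so \eqref{du} follows from Lemmas \ref{symbols} and \ref{amplitudes}.

For (ii), take $U=u_k$ with $a=1$ and a fixed large $k$. Since $F^{-1}\e^{-kz}u_k\to I$ uniformly, $U^{\pm1}$ are bounded in $W^{1,r}(N)$. Lemma \ref{reg} gives the other bound.

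For (iii), the same substitution adds to the second equation of \eqref{dirac} a source $f'$ with $\|f'\|_{L^r}\le C\e^{C|k|}\|f\|_{L^r}$. Fix $k$ with $\|S_k\|\le1/2$. Solve $(I-S_k)m=T(e_{-k}Q\bar Tf')$ and put $m'=\bar T(e_kQ'm+f')$.
\end{proof}

\subsection{Comparing Cauchy data}

\begin{lem}\label{cauchy}
For solutions of $Lu=0$ in $M$, the norm $\|u\|_{H^1}$ is uniformly equivalent to the norm of the Cauchy data. Let $\eps=d(\cC_1,\cC_2)\le1$. For each solution of $L_1u=0$ there is a solution of $L_2u'=0$ with $\|u'\|_{H^1}\le C\|u\|_{H^1}$, whose Cauchy data are within $C\eps\|u\|_{H^1}$ of those of $u$.
\end{lem}

\begin{proof}
Let $c$ be the Cauchy data of $u$. Since $b$ is bounded, $\|c\|\le C\|u\|_{H^1}$. Conversely, choose $u_0$ with the same trace as $u$ and $\|u_0\|_{H^1}\le C\|c\|$. For a row $f\in L^r(M)$, Proposition \ref{cgo}(iii) for $(X^*,q^*)$ gives $v$ with $L^{\mathsf t}v=f$ and $\|v\|_{H^1}\le C\|f\|_{L^r}$. Then
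\[
\int_Mf(u-u_0)\,\dd V_g=b(u-u_0,v)=(\nabla^X_\nu u,v)_{\del M}-b(u_0,v).
\]
Hence $\|u\|_{L^{r'}}\le C\|c\|$. As $|b(u,u^*)|\le C\|c\|^2$, \eqref{garding} gives $\|u\|_{H^1}\le C\|c\|$. In particular $\cC_L$ is closed, so the infimum in \eqref{dist} is attained. The second statement follows.
\end{proof}

\section{Stability for the connection and the potential}

\subsection{A linear estimate}\label{s:linear}

Put $\xi=\operatorname{Re}z$, and recall that $\ell'<p$.

\begin{lem}\label{tilt}
For every $\eta>0$ there is $\kappa_0$ with the following property. For each $f\in L^p(M)$ there is $\kappa\in[0,\kappa_0]$ such that
\[
\|\e^{\kappa\xi}f\|_{L^{\ell'}(M)}\le\eta\,\|\e^{\kappa\xi}f\|_{L^p(M)} .
\]
\end{lem}

\begin{proof}
Let $f\ne0$, and consider the probability measure proportional to $\e^{p\kappa\xi}|f|^p\,\dd V_g$. Let $\mathsf E(\kappa)$ and $\mathsf V(\kappa)$ be the mean and variance of $\xi$ under it. Then $\mathsf E'=p\mathsf V$ and $\mathsf E(\kappa_0)-\mathsf E(0)\le D$. So $\mathsf V(\kappa)\le D/\kappa_0$ for some $\kappa\in[0,\kappa_0]$.

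The set $\Omega=\{x\in M:|\xi-\mathsf E(\kappa)|\le\kappa_0^{-1/3}\}$ has area at most $C\kappa_0^{-1/3}$. By Chebyshev's inequality its complement has probability at most $D\kappa_0^{-1/3}$. H\"older's inequality on $\Omega$ and on $M\setminus\Omega$ bounds the ratio of the two norms by
\[
C\kappa_0^{-(1/\ell'-1/p)/3}+C\kappa_0^{-1/(3p)},
\]
which is less than $\eta$ for large $\kappa_0$.
\end{proof}

\begin{prop}\label{linear}
Let $(X_j,q_j)$ be admissible, let $\Gamma^{\pm1}$ be bounded in $W^{1,r}(N)$, and let $Y\in W^{s,p}(M)$ be a matrix-valued 1-form. Suppose that, for some $\eps\ge0$,
\begin{equation}\label{small}
\Big|\int_Mv\,\langle Y,\dd(\Gamma u)\rangle\,\dd V_g\Big|\le\eps\,\|u\|_{W^{1,r}(M)}\|v\|_{W^{1,r}(M)}
\end{equation}
whenever $L_1u=0$ and $L_2^{\mathsf t}v=0$ in $M$. Then for all $\tau\ge1$
\[
\|Y\|_{L^p}\le C\big(\e^{C\tau}\eps+\tau^{-s}\|Y\|_{W^{s,p}}\big).
\]
\end{prop}

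\begin{proof}
Let $a$ be one of the functions $a_l$ of Lemma \ref{sheets}, and let $u_k,F$ be given by Proposition \ref{cgo} for $L_1$ and $a$. Let $u_k^\flat,F^\flat$ be given by it for $L_{X_2^*,q_2^*}$ and the function $1$. For $\kappa\ge0$ put $v_k=(u^\flat_{\kappa-k})^*$. Then $L_2^{\mathsf t}v_k=0$, and by Lemma \ref{symbols}(iii)
\[
v_k=\e^{(\kappa-\bar k)\bar z}\big((F^\flat)^*+\text{a remainder}\big),
\]
with bounds independent of $\kappa$.

Write $Y=Y_z\,\dd z+Y_{\bar z}\,\dd\bar z$, so that $\langle Y,\dd z\rangle\dd V_g=2Y_{\bar z}\,\dd A$. Define
\[
V=2\e^{\kappa\bar z}(F^\flat)^*Y_{\bar z}\Gamma F\ \text{ on }M,\qquad V=0\ \text{ on }N\setminus M .
\]
On $M$, $|V|$ is comparable to $\e^{\kappa\xi}|Y_{\bar z}|$. By \eqref{du} and Lemma \ref{symbols},
\begin{equation}\label{identity}
\frac1k\int_Mv_k\langle Y,\dd(\Gamma u_k)\rangle\,\dd V_g=\int_Me_k\,aV\,\dd A+\sum_\iota\int_Me_k\,\sigma_\iota(\cdot,k)\,\e^{\kappa\bar z}Y_\iota\,\dd A .
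\end{equation}
Here the $Y_\iota$ are the scalar components of $Y$, and the $\sigma_\iota$ are smoothing uniformly in $\kappa$. The left side vanishes for $|k|\le2$ and is at most $C\e^{C(|k|+\kappa)}\eps$ by \eqref{small}.

Take $\varphi_0\in C_c^\infty(\C)$ with $\|\varphi_0\|_{L^{p'}}\le1$ and put $\varphi=\phi_\tau*\varphi_0$. Then $\|\varphi\|_{L^{p'}}\le C$ and $\check\varphi$ is supported in $|k|\le2\tau$. The Hausdorff--Young inequality gives $\|\check\varphi\|_{L^1}\le C\tau^2$. Integrate \eqref{identity} against $\check\varphi(k)\,\dd k$. The first term on the right becomes $\int(\phi_\tau*(aV)_*)\varphi_0$, and the others become $\int_M\e^{\kappa\bar z}Y_\iota\Op(\sigma_\iota)\varphi\,\dd A$. Taking the supremum over $\varphi_0$, we find
\[
\|\phi_\tau*(aV)_*\|_{L^p(\C)}\le C\|\e^{\kappa\xi}Y\|_{L^{\ell'}}+C\e^{C(\tau+\kappa)}\eps .
\]

Fix $0<\delta<\min(s,1/p)$. Extension by zero and multiplication by $W^{1,r}$ functions are bounded on $W^{\delta,p}$. So is the direct image of functions supported in $M$, by a partition of unity. Hence
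\[
\|(aV)_*-\phi_\tau*(aV)_*\|_{L^p}\le C\tau^{-\delta}\|(aV)_*\|_{W^{\delta,p}(\C)}\le C\e^{C\kappa}\tau^{-\delta}\|Y\|_{W^{\delta,p}(M)} .
\]
These two bounds, for all the $a_l$, control $\|V\|_{L^p}$ through \eqref{recover}. They therefore control $\|\e^{\kappa\xi}Y_{\bar z}\|_{L^p}$.

The operators $L_j$ and the hypothesis \eqref{small} do not depend on the orientation. Reversing it replaces $z$ by $\bar z$, leaves $\xi$ unchanged, and gives the same bound for $Y_z$. Thus, with $C_0$ independent of $\kappa$ and $\tau$,
\[
\|\e^{\kappa\xi}Y\|_{L^p}\le C_0\|\e^{\kappa\xi}Y\|_{L^{\ell'}}+C\e^{C\kappa}\big(\e^{C\tau}\eps+\tau^{-\delta}\|Y\|_{W^{\delta,p}}\big).
\]
Apply Lemma \ref{tilt} to $|Y|$ with $\eta=1/(2C_0)$, and absorb the first term on the right. Since $\kappa\le\kappa_0$, the weights can then be dropped:
\[
\|Y\|_{L^p}\le C\big(\e^{C\tau}\eps+\tau^{-\delta}\|Y\|_{W^{\delta,p}}\big).
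\]
Finally $\tau^{-\delta}\|Y\|_{W^{\delta,p}}\le C\|Y\|_{L^p}^{1-\delta/s}(\tau^{-s}\|Y\|_{W^{s,p}})^{\delta/s}$, and Young's inequality completes the proof.
\end{proof}

\subsection{Choice of the gauge}

From now on $\eps=d(\cC_1,\cC_2)$ is small, $b_j$ is the form of $L_j$, and $U$ is the solution of $L_1U=0$ from Proposition \ref{cgo}(ii). For a matrix function $G$, not necessarily invertible, put
\begin{equation}\label{YZ}
Y_G:=\dd G+\ii X_2G-\ii GX_1,\qquad Z_G:=q_2G-Gq_1 .
\end{equation}
The Leibniz rule shows that $\cB(u,v):=b_2(Gu,v)-b_1(u,vG)$ is given by
\begin{equation}\label{B}
\cB(u,v)=\int_M\big(\langle\dd v-\ii vX_2,Y_Gu\rangle-\langle vY_G,\nabla^{X_1}u\rangle+vZ_Gu\big)\,\dd V_g .
\end{equation}

\begin{lem}\label{gauge}
There is $G$, bounded in $W^{s+1,p}(M)$ and equal to $I$ on $\del M$, such that
\begin{align}
|\cB(U,v)|&\le C\eps\|v\|_{H^1}&&\text{for all }v\in H^1(M),\label{B1}\\
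|\cB(u,v)|&\le C\eps\|u\|_{H^1}\|v\|_{H^1}&&\text{if }L_1u=0,\ L_2^{\mathsf t}v=0 .\label{B2}
\end{align}
\end{lem}

\begin{proof}
Apply Lemma \ref{cauchy} to the columns of $U$. This gives a matrix solution of $L_2U'=0$, bounded in $H^1$, whose Cauchy data are within $C\eps$ of those of $U$. We regularize it as follows. By \eqref{garding}, $L_2+\lambda$ is coercive for a fixed large $\lambda$. Put $W_0=U'$ and solve successively
\[
(L_2+\lambda)W_{i+1}=\lambda W_i\ \text{ in }M,\qquad W_{i+1}=U\ \text{ on }\del M .
\]
Then $(L_2+\lambda)(W_{i+1}-U')=\lambda(W_i-U')$, with boundary values of size $O(\eps)$ in $H^{1/2}$. By induction $\|W_i-U'\|_{H^1}\le C_i\eps$. Since $W_0$ is bounded in $L^p$, Lemma \ref{reg} shows that after a fixed number of steps $W=W_i$ is bounded in $W^{s+1,p}$.

Set $G=WU^{-1}$. As $G=I$ on $\del M$,
\[
\cB(U,v)=b_2(W-U',v)+(\nabla_\nu^{X_2}U'-\nabla_\nu^{X_1}U,v)_{\del M},
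\]
which proves \eqref{B1}. Similarly, with $u'$ as in Lemma \ref{cauchy},
\[
\cB(u,v)=b_2(Gu-u',v)+(\nabla_\nu^{X_2}u'-\nabla_\nu^{X_1}u,v)_{\del M}.
\]
If $L_2^{\mathsf t}v=0$, the first term depends only on the trace of $Gu-u'$. This is the trace of $u-u'$, which has norm at most $C\eps\|u\|_{H^1}$. So \eqref{B2} holds.
\end{proof}

\subsection{Estimates for $X$ and $q$}

\begin{proof}[Proof of Theorem \ref{main}]
Take $G$ from Lemma \ref{gauge} and write $Y=Y_G$, $Z=Z_G$. Then $Y$ and $YU$ are bounded in $W^{s,p}$.

\emph{The connection.} Let $u,v\in W^{1,r}(M)$ solve $L_1u=0$ and $L_2^{\mathsf t}v=0$. Write $u=\sum_jf_jU_j$, where the $U_j$ are the columns of $U$ and $(f_j)=U^{-1}u$. From \eqref{B},
\[
\cB(u,v)-\sum_j\cB(U_j,f_jv)=-2\int_Mv\,\langle YU,\dd(U^{-1}u)\rangle\,\dd V_g .
\]
By \eqref{B1} and \eqref{B2}, the left side is at most $C\eps\|u\|_{W^{1,r}}\|v\|_{W^{1,r}}$. Proposition \ref{linear}, applied to $YU$ and $\Gamma=U^{-1}$, gives $\|Y\|_{L^p}\le C(\e^{C\tau}\eps+\tau^{-s})$. Choose $\tau=|\log\eps|/(2C)$, or let $\tau\to\infty$ if $\eps=0$. Then
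\begin{equation}\label{Yest}
\|Y\|_{L^p}\le C|\log\eps|^{-s}.
\end{equation}

\emph{The potential.} The functional $\cB(U,\cdot)$ has norm at most $C\eps$ on $H^1$ and at most $C$ on $W^{1,r'}$. Since $r'<p'\le2$, interpolation bounds its norm on $W^{1,p'}$ by $C\eps^\vartheta$ for some $\vartheta>0$. For $u=U$, the first two terms of \eqref{B} are at most $C\|Y\|_{L^p}\|v\|_{W^{1,p'}}$ by \eqref{prod}. Hence
\begin{equation}\label{Zest}
\|Z\|_{W^{-1,p}}\le C\|ZU\|_{W^{-1,p}}\le C(\|Y\|_{L^p}+\eps^\vartheta)\le C|\log\eps|^{-s}.
\end{equation}

\emph{Invertibility.} The function $h=\det G$ satisfies
\[
\dd h=\ii\tr(X_1-X_2)\,h+\tr\big((\operatorname{adj}G)Y\big).
\]
If $\|Y\|_{L^r}\le\eta$ and $0<\eta\le1$, it follows that $\|\dd\log(|h|+\eta)\|_{L^r}\le C$. Since $r>2$ and $h=1$ on $\del M$, Morrey's inequality gives $|h|+\eta\ge c$, with $c\in(0,1)$ independent of $\eta$. By \eqref{Yest} and \eqref{compact}, $\|Y\|_{L^r}\to0$ uniformly as $\eps\to0$. So for small $\eps_0$ we may take $\eta=c/2$. Then $|h|\ge c/2$, and $G^{-1}$ is bounded in $W^{s+1,p}$. Now \eqref{mainest} follows from \eqref{Yest} and \eqref{Zest}, because
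\[
\ii(X_2^G-X_1)=G^{-1}Y,\qquad q_2^G-q_1=G^{-1}Z .
\]

\emph{Unitarity.} Let $X_1,X_2$ be Hermitian and put $P=G^*G-I$. Then $P=0$ on $\del M$ and
\[
\dd P+\ii[X_1,P]=Y^*G+G^*Y .
\]
The map $\ii[X_1,\cdot]$ is skew for the Hilbert--Schmidt product, so $|\dd|P||\le C|Y|$. By Poincar\'e's inequality, $|P|$ has $W^{1,p}$ norm at most $C\|Y\|_{L^p}$. The equation and \eqref{prod} then give $\|P\|_{W^{1,p}}\le C\|Y\|_{L^p}$.

The matrix $G_0=G(I+P)^{-1/2}$ is unitary, bounded in $W^{s+1,p}$, and equal to $I$ on $\del M$. Moreover
\[
G-G_0=G_0\big(I+(I+P)^{1/2}\big)^{-1}P,
\]
so $\|G-G_0\|_{W^{1,p}}\le C\|Y\|_{L^p}$. By \eqref{prod}, the linear map $G\mapsto(Y_G,Z_G)$ is bounded from $W^{1,p}$ to $L^p\times W^{-1,p}$. Thus \eqref{Yest} and \eqref{Zest}, and hence \eqref{mainest}, hold with $G_0$ in place of $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $n=1$ we have $q_2^G=q_2$ and $\dd X_2^G=\dd X_2$. So $q_1-q_2$ and $\dd(X_1-X_2)$ have norm $O(|\log\eps|^{-s})$ in the dual of $W_0^{1,p'}(M)$. They are also bounded in $W^{s-1,p}(M)$. Interpolate between these spaces with parameter $(t+1)/s$.
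\end{proof}

\section{Estimates for the holonomy}\label{s:hol}

\begin{proof}[Proof of Theorem \ref{hol}]
Let $G$ be the unitary gauge of Theorem \ref{main}. For $s>2/p$ we have the Gagliardo--Nirenberg inequality
\[
\|f\|_{L^\infty}\le C\|f\|_{L^p}^{1-2/(sp)}\|f\|_{W^{s,p}}^{2/(sp)} .
\]
Since $X_1-X_2^G$ is bounded in $W^{s,p}$, it gives
\begin{equation}\label{sup}
\|X_1-X_2^G\|_{L^\infty}\le C|\log\eps|^{-(s-2/p)} .
\end{equation}
The function $G$ is $C^1$, and $\int_\gamma(X_2^G-X_2)=-\ii\int_\gamma\dd G/G\in2\pi\Z$. Integrating \eqref{sup} along $\gamma$ proves the theorem.
\end{proof}

The bound \eqref{sup} holds for every $n$. Let $P^X_\gamma$ be the parallel transport along $\gamma$, obtained by solving $\dot P=-\ii X(\dot\gamma)P$ with initial value $I$. For Hermitian $X,X'$, differentiating $(P^{X'})^*P^X$ shows that $|P_\gamma^X-P_\gamma^{X'}|\le|\gamma|\,\|X-X'\|_{L^\infty}$. Hence, for Hermitian $X_j$ and every loop $\gamma$ based at a point $x$,
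\[
\big|P_\gamma^{X_1}-G(x)^{-1}P_\gamma^{X_2}G(x)\big|\le C|\gamma|\,|\log\eps|^{-(s-2/p)} .
\]

\section{Optimality of the exponents}

Let $n=1$, and fix a holomorphic coordinate $\zeta=x_1+\ii x_2$ near a closed disc $\{|\zeta|\le1\}$ in the interior of $M$. For a small real $V\in C^\infty(M)$ supported in $|\zeta|\le1/2$, define
\begin{equation}\label{pauli}
\Phi=\tfrac12\log(1+V),\qquad X=-\star\dd\Phi,\qquad q=\star\,\dd X=\Delta\Phi ,
\end{equation}
where $\star$ is the Hodge star. Then $L_{X,q}$ is a component of the Pauli operator, and we use its Aharonov--Casher factorization \cite{AC}. Let $\eps$ be the distance between the Cauchy data of $(X,q)$ and those of $(0,0)$, in the sense of either \eqref{dist} or \cite{AT}.

\begin{lem}\label{moments}
If $\|V\|_{L^\infty}$ is small and $V$ is orthogonal in $L^2(\dd x)$ to all polynomials in $x_1,x_2$ of degree less than $2j$, then $\eps\le C(2/3)^j$.
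\end{lem}

\begin{proof}
We have $\ii X=\Phi_{\bar\zeta}\,\dd\bar\zeta-\Phi_\zeta\,\dd\zeta$. If $g=g_1|\dd\zeta|^2$ in the disc, then
\[
g_1L=-4(\del_\zeta-\Phi_\zeta)(\del_{\bar\zeta}+\Phi_{\bar\zeta})=-4\,\e^\Phi\,\del_\zeta\,(1+V)^{-1}\del_{\bar\zeta}\,\e^\Phi .
\]
So, with $\tilde u=\e^\Phi u$ and $\tilde v=\e^\Phi v$,
\[
b(u,v)=\int_M\langle\dd\tilde v,\dd\tilde u\rangle\,\dd V_g-4\int V\,\tilde v_\zeta\,\frac{\tilde u_{\bar\zeta}}{1+V}\,\dd x .
\]
For small $V$ this form in $\tilde u,\tilde v$ is uniformly bounded, and uniformly coercive on $H^1_0$. Hence the Dirichlet-to-Neumann map $\Lambda_V$ exists, and $\eps\le\|\Lambda_V-\Lambda_0\|$.

Let $Lu=0$ and let $\tilde v$ be harmonic, with traces $f$ and $f'$ of norm one in $H^{1/2}$. The second term above then equals $((\Lambda_V-\Lambda_0)f,f')_{\del M}$. In the unit disc $\tilde v_\zeta$ is holomorphic and $\tilde u_{\bar\zeta}/(1+V)$ is antiholomorphic, and both are bounded in $L^2$. On $|\zeta|\le1/2$ they differ from their Taylor polynomials of degree $j-1$ by $O((2/3)^j)$. The product of these polynomials is orthogonal to $V$, and the claim follows.
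\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $j\to\infty$ and put $\lambda=10j$. Fix a real $\chi\in C_c^\infty(\{|\zeta|<1/4\})$ that is not identically zero, and define
\[
\Theta f(\zeta)=\tfrac14\big(2f(\zeta)-f(\zeta+1/\lambda)-f(\zeta-1/\lambda)\big).
\]
The operator $\Theta$ is symmetric and lowers the degree of a polynomial by at least two. So the moment condition of Lemma \ref{moments} holds whenever $V=\Theta^jf$ with $f$ compactly supported. In that case, for large $j$,
\begin{equation}\label{loglam}
|\log\eps|\ge c\lambda .
\end{equation}
In both examples below $\|V\|_{W^{s+1,p}}\le Cc_0$ and $\|V\|_{L^\infty}\to0$. As $W^{s+1,p}$ is a Banach algebra, the pairs \eqref{pauli} are admissible once $c_0>0$ is fixed small enough. Since $q\ne0$, Theorem \ref{main} shows that $\eps>0$.

\emph{The potential and the field.} Put $\psi=\chi\cos(\pi\lambda x_1)$ and
\[
V=c_0\lambda^{-s-1}\Theta^j\psi=c_0\lambda^{-s-1}\cos(\pi\lambda x_1)\,(1-\Theta)^j\chi .
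\]
This is supported in $|\zeta|\le1/4+1/10$. The operator $1-\Theta$ is an average of translations, so for every $m$
\[
\|(1-\Theta)^j\chi-\chi\|_{C^m}\le j\|\Theta\chi\|_{C^m}\le C_mj\lambda^{-2}\to0 .
\]
Therefore $\|V\|_{C^m}\le C_mc_0\lambda^{m-s-1}$, which gives the bound in $W^{s+1,p}$. Also $\dd\Phi=\frac12c_0\lambda^{-s-1}(\dd\psi+o(\lambda))$ uniformly. Hence, for every closed 1-form $X'$,
\[
\Big|\int_M(X-X')\wedge\dd\psi\Big|=\int_Mq\psi\,\dd V_g=\int_M\langle\dd\Phi,\dd\psi\rangle\,\dd V_g\ge c\lambda^{1-s}.
\]
We have $\|\psi\|_{W^{1,p'}}\le C\lambda$, and $\|\psi\|_{H^{-t}(\hat M)}\le C_t\lambda^{-t}$ for $t\ge0$. It follows that
\[
\|X-X'\|_{L^p}\ge c\lambda^{-s},\qquad\|q\|_{W^{-1,p}}\ge c\lambda^{-s},\qquad\|q\|_{H^t}=\|{\star\dd X}\|_{H^t}\ge c_t\lambda^{-(s-1-t)} .
\]
A gauge transformation changes a scalar connection by a closed form, and $W^{t,p}\subset H^t$. By \eqref{loglam}, Theorem \ref{main} and Corollary \ref{cor} are sharp.

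\emph{The holonomy.} We use the polynomials
\[
\Pi_j(y)=\sum_{i=j}^{2j}\binom{2j}{i}y^i(1-y)^{2j-i},
\]
of the type that appear in the filters of Daubechies \cite{Da}. They are divisible by $y^j$ and map $[0,1]$ into $[0,1]$. By the law of large numbers they tend to $0$ on $[0,1/2)$ and to $1$ on $(1/2,1]$. Put
\[
V=c_0\lambda^{2/p-s-1}\,\Pi_j(\Theta)[\chi(\lambda\,\cdot)]=c_0\lambda^{2/p-s-1}h_j(\lambda\,\cdot),
\]
which is supported in $|\zeta|\le(2j+1)/\lambda\le1/2$. Here $h_j$ is obtained from $\chi$ by the Fourier multiplier $\Pi_j(\sin^2(\eta_1/2))$, where $\eta_1$ is the usual dual variable of $x_1$.

By dominated convergence, $h_j$ converges in every $H^m(\C)$ to a function $h$. The limit is not zero, since the Fourier transform of $\chi$ is non-zero almost everywhere. As $p\ge2$, the $h_j$ are bounded in every $W^{m,p}$, and scaling gives $\|V\|_{W^{s+1,p}}\le Cc_0$.

A non-zero $L^2$ function on $\C$ is not harmonic, so there is a circle $\gamma$ with $\int_\gamma\star\,\dd h\ne0$. The loop $\gamma_j=\lambda^{-1}\gamma$ has length $O(1/\lambda)$, and
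\[
\int_{\gamma_j}X=-\tfrac12c_0\lambda^{2/p-s-1}\Big(\int_\gamma\star\,\dd h+o(1)\Big).
\]
This tends to zero, so for large $j$ its modulus is its distance to $2\pi\Z$. By \eqref{loglam}, that distance is at least $c|\gamma_j|\,|\log\eps|^{-(s-2/p)}$. Thus Theorem \ref{hol} is sharp.
\end{proof}

\end{document}
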